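# The Fraas–Pinchover conjectures for the p-Laplacian: counterexamples and the sharp range in the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fraas and Pinchover conjectured that the equation $-\Delta_pu+Vu^{p-1}=0$ with $|V|\le C|x|^{-p}$ satisfies a ratio limit theorem, a positive Liouville theorem and the strong comparison principle. We disprove all three statements in every dimension $d\ge2$. The Liouville theorem holds for all such potentials in $\mathbb R^2$ exactly when $2\le p\le4$, and in $\mathbb R^d$, $d\ge5$, exactly when $p=2$.

## 1. Introduction

Let $d\ge2$ and $1<p<\infty$. We consider positive weak solutions of
$$-\Delta_pu+Vu^{p-1}=0\quad\text{in }X\subset\mathbb R^d,\qquad V\in L^\infty_{\rm loc}(X),\quad |V(x)|\le C|x|^{-p}.\tag{1}$$
Such potentials are called *Fuchsian*. Let $\zeta\in\{0,\infty\}$ be an isolated boundary point of $X$, and suppose that (1) has a positive solution. Fraas and Pinchover [FP, Conjectures 1.1 and 3.1] conjectured the following.

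- **(R)** The quotient of any two positive solutions near $\zeta$ has a limit in $[0,\infty]$ at $\zeta$.
- **(L)** Up to a constant factor, there is only one positive solution of minimal growth near $\partial X\setminus\{\zeta\}$.
- **(S)** An ordered positive subsolution and supersolution that touch at an interior point coincide.

We study (L) in the two model domains
$$X_\infty=\mathbb R^d,\qquad X_0=\{0<|x|<e\}.$$
A *global solution* is a positive solution in $X_\zeta$ which, if $\zeta=0$, vanishes continuously on $|x|=e$. By Lemma 4 below, global solutions have minimal growth in the sense of [FP]. Thus (L) predicts that any two global solutions are proportional. This is the positive Liouville theorem for $\zeta=\infty$ and the Picard principle for $\zeta=0$.

**Previous results.** For $p=2$, (S) is classical and Pinchover [P] proved (R) and (L). For general $p$, Fraas and Pinchover proved (R) and (L) for radial potentials. They also proved them for *weakly* Fuchsian potentials, which vanish after finitely many limiting dilations; an example is $|x|^pV\to0$. Giri and Pinchover [GP1, GP2] and Hou [H] extended this approach to anisotropic operators and rougher potentials, again under additional hypotheses.

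Strong comparison is known away from critical points. For $-\Delta_pu=f(u)$ with $f>0$ it is known in a range of $p$ [DS], recently enlarged to $p>3/2$ [Le]. The counterexample of Cuesta and Takáč [CT] concerns an inhomogeneous inequality and does not cover (S); see [FP, §3]. To my knowledge, none of (R), (L), (S) had been decided for general Fuchsian potentials for any $p\ne2$.

**New results.** Put
$$\beta=d-p\ \text{ if }\zeta=\infty,\qquad \beta=p-d\ \text{ if }\zeta=0.$$

**Theorem 1.** *Assume either* (a) *$p\neq2$ and $\beta>0$, or* (b) *$p>4$. Then there are a Fuchsian potential $V\in C^\infty(X_\zeta)$ and a global solution $v$ with the following property. For every small $\varepsilon>0$ there is a global solution $u$ such that*
$$v\le u\le e^\varepsilon v,\qquad \lim_{r\to\zeta}\min_{|x|=r}\frac uv=1,\qquad \lim_{r\to\zeta}\max_{|x|=r}\frac uv=e^\varepsilon.\tag{2}$$
*In case* (a), *$\limsup_{x\to\zeta}|x|^p|V|$ can be made arbitrarily small.*

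**Theorem 2.** *Let $d=2$, $\beta<0$ and $p\le4$. For every Fuchsian potential, any two global solutions are proportional.*

**Corollary 3.**

1. *In the plane, the positive Liouville theorem holds for all Fuchsian potentials if and only if $2\le p\le4$. The Picard principle holds for all of them if and only if $p\le2$.*
2. *For $d\ge5$, the positive Liouville theorem holds for all Fuchsian potentials if and only if $p=2$.*
3. *If $p\ne2$ and $(d,p)\notin\{(3,3),(4,4)\}$, then* (R) *fails at both $0$ and $\infty$ for some Fuchsian potential on $\mathbb R^d\setminus\{0\}$.*
4. *For every $d\ge2$ and $p\ne2$,* (S) *fails, even for two positive solutions of the same equation with bounded $V$.*

We do not decide (R) for the two excluded pairs, or (L) when $d\ge3$, $\beta\le0$ and $2\neq p\le4$. Our examples say nothing about (S) for $V=0$.

**Method.** The first step of our proofs parallels the trapping argument of Bidaut-Véron and Chen [BC, §5.6]. For an absorption equation with a radial Hardy potential, they use Harnack's inequality, weak comparison and Dirichlet problems on exhausting annuli to obtain $v\le u\le cv$ with $v$ radial. They then study $v$ in logarithmic variables.

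We use a similar trap with a nonradial $v$. In Theorem 2, level curves of $v$ replace spheres and force the trap to close. In Theorem 1, the exhaustion constructs $u$, and we design $v$ so that the trap stays open. As in [DS], we regard $|\nabla v|^{p-2}$ as a conductivity. We arrange thin conducting layers, separated by insulators, which carry boundary values inward from $\zeta$.

The estimate uses exponential weights in the manner of Agmon [A]. Case (b) also uses Whitney's idea [W] that a function can vary along a fractal curve of critical points.

## 2. Preliminaries

For vectors $P,Q$ and numbers $a,r\ge0$, set
$$A(P)=|P|^{p-2}P,\qquad \mathcal B(P,Q)=|P|^p-|Q|^p-pA(Q)\cdot(P-Q),$$
$$\phi(a,r)=(a+r)^{p-2}r^2,\qquad\phi(0,0)=0.$$
The standard vector inequalities, with constants depending only on $p$, are
$$(A(Q)-A(P))\cdot(Q-P)\asymp|A(Q)-A(P)|\,|Q-P|\asymp\mathcal B(P,Q)\asymp\phi(|P|,|Q-P|).\tag{3}$$
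The quotient $\phi(a,r)/r$ increases with $r$, and $\phi(a,2r)\le C\phi(a,r)$. Hence $\phi(a,\cdot)$ is comparable to a convex function, and
$$\phi(a,r)\,r'/r\le\delta\phi(a,r)+C_\delta\phi(a,r')\qquad(\delta>0).\tag{4}$$

The next lemma uses the test functions of Díaz–Saá and Lindqvist [Lin].

**Lemma 4.** *Let $\Omega$ be a bounded domain and $V\in L^\infty(\Omega)$. Let $u$ be a bounded positive solution and $w$ a positive $C^1$ supersolution. Suppose $\eta\ge0$ is Lipschitz and $\eta(u-w-\delta)_+$ has compact support in $\Omega$ for every $\delta>0$. Then*
$$\int_{\{u>w\}}\eta u^p\,\mathcal B(\nabla\log u,\nabla\log w)\,dx\le\int_\Omega|\nabla\eta|\,u^p\big(|\nabla\log u|^{p-1}+|\nabla\log w|^{p-1}\big)dx.\tag{5}$$
*In particular, if $u\in C(\overline\Omega)$, $u\not\equiv0$ on $\partial\Omega$, and $\limsup(u-w)\le0$ on $\partial\Omega$, then $u\le w$.*

*Proof.* Put $w_\delta=w+\delta$ and $f=\eta(u^p-w_\delta^p)_+$. Test the equation for $u$ with $fu^{1-p}$ and the inequality for $w$ with $fw_\delta^{1-p}$, and subtract. On $\{u>w_\delta\}$, the gradient terms without $\nabla\eta$ equal
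$$\eta u^p\mathcal B(\nabla\log u,\nabla\log w_\delta)+\eta w_\delta^p\mathcal B(\nabla\log w_\delta,\nabla\log u).$$
The terms containing $\nabla\eta$ are bounded by the right side of (5). The potential term $\int Vf\,(1-(w/w_\delta)^{p-1})$ tends to zero as $\delta\to0$. Fatou's lemma gives (5).

With $\eta=1$, (5) shows that $(\log(u/w))_+$ is constant. The boundary conditions force this constant to be zero. ∎

**Logarithmic variables.** Let $t=\log|x|$ if $\zeta=\infty$, and $t=-\log|x|$ if $\zeta=0$. Write $\Omega_T=X_\zeta\cap\{t<T\}$. From now on, gradients refer to the cylinder $\mathbb R\times S^{d-1}$. Equation (1) becomes
$$\operatorname{div}(e^{\beta t}A(\nabla u))=e^{\beta t}Wu^{p-1},\qquad W=|x|^pV\in L^\infty.$$
By Harnack's inequality [Tr] and the interior $C^{1,\alpha}$ estimate [To], $\nabla\log u$ is bounded and uniformly Hölder continuous on $\{t\ge0\}$ for every global solution.

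For two positive solutions $u,v$ we always write
$$b=\log v,\qquad a=|\nabla b|,\qquad z=\log(u/v),$$
$$F=A(\nabla b+\nabla z)-A(\nabla b),\qquad d\nu=v^pe^{\beta t}\,dt\,dS.$$
Let $\psi$ be Lipschitz and vanish on the boundary of a bounded region. Testing the two equations with $v^pu^{1-p}\psi$ and $v\psi$ and subtracting gives
$$\int F\cdot\nabla\psi\,d\nu=\int\mathcal B(\nabla b,\nabla b+\nabla z)\,\psi\,d\nu.\tag{6}$$
Take $\psi=\Psi z$ with $\Psi\ge0$. If $\sup|z|$ is smaller than a constant depending on $p$, then (3) and (4) give
$$\int\Psi\,\phi(a,|\nabla z|)\,d\nu\le C_p\int\Psi\,\phi\big(a,|z||\nabla\Psi|/\Psi\big)\,d\nu.\tag{7}$$

## 3. A criterion for non-uniqueness

Let $\theta=\arcsin(x_d/|x|)$ be the latitude. Consider the half-strip
$$\mathcal S=\{t\ge0,\ |\theta-\tfrac34|\le\tfrac12\},$$
identified with $[0,\infty)\times[-\frac12,\frac12]$.

Let $v$ be a smooth global solution that depends only on $(t,\theta)$ and is even in $\theta$. Let $(\tau,y):\mathcal S\to\mathcal S$ be a smooth diffeomorphism that is globally Lipschitz and at bounded distance from the identity. Assume that, for some $\gamma>0$,
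$$d\nu\asymp e^{\gamma\tau}\,dt\,d\theta\quad\text{on }\mathcal S.$$
Fix parameters
$$m\ge1,\quad q=p+2,\quad 0<\kappa\le\min\Big\{\frac12,\frac{\gamma}{q(m+2)}\Big\},\quad\Lambda=\frac{2\gamma}\kappa,\quad0<h\le\frac1\Lambda,\quad L\ge4.\tag{8}$$
Put $s=\kappa\tau+\log|y|$. For $j=0,1,\dots$ define the *layers* and their tails by
$$\Sigma_j=\{jh\le s\le(j+1)h\},\qquad y_j=e^{jh-\kappa\tau},\qquad D_j=\Sigma_j\cap\{y_j\le e^{-L}\}.$$
Each layer has two halves, $y>0$ and $y<0$, which we treat identically. On each half we use the coordinates $\tau$ and
$$\rho=2(s/h-j)-1\in[-1,1].$$
Thus $|y|=y_je^{h(\rho+1)/2}\in[y_j,ey_j]$.

A *staircase* is a locally Lipschitz function $\sigma$ on $\mathcal S$ that vanishes on $\{s\le0\}$, maps $\Sigma_j$ into $[jh,(j+1)h]$, and has bounded gradient on $\{|y|\ge c\}$ for each $c>0$.

**Proposition 5.** *Suppose there is a staircase $\sigma$ such that*
$$\int_{D_j}\phi(a,\Lambda|z||\nabla\sigma|)\,d\nu\le\frac1{2eC_p}\int_{D_j}\phi(a,|\nabla z|)\,d\nu\tag{9}$$
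*for all $j$ and all Lipschitz functions $z(t,\theta)$ of bounded support with $|z|\le|y|^m$ on $D_j$. Then for every small $\varepsilon>0$ there is a global solution satisfying* (2).

*Proof.* Constants in this proof are independent of $T$, $\varepsilon$ and $s_0$.

**Step 1: the trap.** Choose a smooth function $\vartheta(\theta)\in[0,1]$ equal to $0$ for $\theta\ge\frac14$ and to $1$ for $\theta\le-\frac14$. For $T\ge2$ and $0\le\varepsilon\le1$, we solve (1) in $\Omega_T$ with
$$u=ve^{\varepsilon\vartheta}\quad\text{on }t=T,$$
and with $u=0$ on $|x|=e$ if $\zeta=0$.

To do so, truncate $u$ to $[v,e^\varepsilon v]$ in the term $Vu^{p-1}$ and minimize the resulting coercive functional. Testing with $(v-u)_+$ and $(u-e^\varepsilon v)_+$ gives $v\le u\le e^\varepsilon v$, so $u$ solves (1).

By Lemma 4, $u$ is unique and therefore depends only on $(t,\theta)$. The same lemma shows that $z=z_\varepsilon$ satisfies $|z_\varepsilon-z_{\varepsilon'}|\le|\varepsilon-\varepsilon'|$.

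After rescaling and normalizing $v$, the boundary data are uniformly $C^{1,\alpha}$. A bounded solution of $\Delta_pu=f\in L^\infty$ with such data has a uniform gradient bound up to the boundary [Lie]. Hence $|\nabla z|\le C$ on $\{0\le t\le T\}$. On $\mathcal S$, extend $z$ by zero to $t>T$.

We claim that, for small $\varepsilon$,
$$|z|\le|y|^m\text{ on }\{s\ge0\}\quad\Longrightarrow\quad|z|\le C\varepsilon^{1/q}|y|^m\text{ on }\{s\ge0\}.\tag{10}$$

**Step 2: a weighted energy estimate.** Assume the left side of (10), and fix $s_0\ge0$. Let $\chi\in[0,1]$ be a Lipschitz cutoff that vanishes near $\partial\mathcal S$ and equals $1$ on $\{\tau\ge1,\ |y|\le\frac14\}$. Apply (7) with
$$\Psi=\chi^qe^{-\Lambda|\sigma-s_0|}.$$
On $D_j$ we have $\chi=1$, $|\nabla\Psi|\le\Lambda\Psi|\nabla\sigma|$ and $\sup\Psi\le e\inf\Psi$. By (9), the contribution of $\bigcup D_j$ to the right side of (7) is at most half the left side.

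Outside $\bigcup D_j$, the gradient of $\Psi$ is supported in $\{\tau\le1\}\cup\{|y|\ge e^{-L}\}$. There $|\sigma-\kappa t|+|\nabla\sigma|\le C$. Since $\phi(a,r)\le C(r^2+r^p)$, the remaining contribution is at most
$$C\varepsilon\int_0^\infty e^{\gamma t-2\gamma|t-s_0/\kappa|}\,dt\le C\varepsilon e^{\gamma s_0/\kappa}.$$
Because $a$ and $|\nabla z|$ are bounded, $\phi(a,|\nabla z|)\ge c|\nabla z|^q$. On the set $E=\{|s-s_0|\le1,\ \chi=1\}$ we have $\Psi\ge c$ and $e^{\gamma\tau-\gamma s_0/\kappa}\asymp|y|^{-\gamma/\kappa}$. Therefore
$$\int_E|y|^{-\gamma/\kappa}|\nabla z|^q\,dt\,d\theta\le C\varepsilon.\tag{11}$$

**Step 3: a pointwise estimate.** For $r\le\frac18$, consider either of the arcs
$$\{s=s_0,\ r/2\le\pm y\le r\}.$$
It is connected, and its diameter in the $(t,\theta)$-plane is at most $C$. Take a square grid of side $cr$ in that plane. The arc meets at most $Cr^{-2}$ squares. Since $(\tau,y)$ is Lipschitz, these squares lie in $E\cap\{|y|\le2r\}$ if $c$ is small.

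As $q>2$, Morrey's inequality and (11) bound the oscillation of $z$ on each square by $C(\varepsilon r^{\gamma/\kappa})^{1/q}$. By (8), its oscillation on the arc is then at most
$$C\varepsilon^{1/q}r^{\gamma/(q\kappa)-2}\le C\varepsilon^{1/q}r^m.$$
Sum over $r,r/2,r/4,\dots$ and use that $z=0$ for $t\ge T$. This proves (10) where $|y|\le\frac18$. Elsewhere it follows from $|z|\le\varepsilon$.

**Step 4: continuation and exhaustion.** Fix $T$. The quantity
$$Q(\varepsilon)=\max_{\{s\ge0,\ t\le T\}}|z_\varepsilon|/|y|^m$$
is continuous in $\varepsilon$, since $y\ne0$ on this compact set. Also $Q(0)=0$. By (10), there is $\varepsilon_0>0$, independent of $T$, such that $Q\le1$ implies $Q\le\frac12$ on $[0,\varepsilon_0]$. Thus $Q\le\frac12$ on that interval. The same argument applies to the solution $e^{-\varepsilon}u(t,-\theta)$.

Let $T\to\infty$ along a subsequence. We obtain a global solution with $v\le u\le e^\varepsilon v$ and
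$$|z(t,\theta)|+|z(t,-\theta)-\varepsilon|\le|y|^m\quad\text{on }\{s\ge0\}.$$
The curve $\{s=0,\ y>0\}$ meets every sphere with $t$ large, and $y\to0$ along it. This proves (2). ∎

### Tools for the two constructions

**Hardy's inequality.** Let $0\le n\le pm$ and $r>1$. The weight $e^{\gamma\tau}y_j^n$ grows exponentially in $\tau$, at the rate $\gamma-\kappa n>0$. If $f$ is locally Lipschitz and vanishes for large $\tau$, integration by parts and Hölder's inequality give
$$\int_{\tau_0}^\infty e^{\gamma\tau}y_j^n|f|^r\,d\tau\le\Big(\frac r{\gamma-\kappa n}\Big)^r\int_{\tau_0}^\infty e^{\gamma\tau}y_j^n|f'|^r\,d\tau.\tag{12}$$

**Smoothness.** Call a smooth scalar or vector function $f$ *tame* if locally $|D^nf|\le C_{n,\delta}|f|^{1-\delta}$ for all $n$ and all $\delta\in(0,1)$. Nonvanishing functions are tame, and so is $e^{-1/x}\mathbf 1_{x>0}$. If $f$ is tame, then $A(f)$ and $|f|^p$ are smooth. Indeed, off the zero set all their derivatives are $O(|f|^{(p-1)/2})$, and $f$ vanishes to infinite order at its zeros.

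**The potential.** We will prescribe $b$ on $\mathcal S$ so that it extends smoothly by $\gamma_0t$, for a constant $\gamma_0\ge0$. Reflect it evenly in $\theta$, and put $b=\gamma_0t$ on the rest of $\{t\ge0\}$.

Continue $v=e^b$ smoothly to $t<0$ as a positive radial function with tame derivative. If $\zeta=\infty$, make it constant for $t\le-1$. If $\zeta=0$, make it $p$-harmonic near $t=-1$ and zero at $t=-1$. Define $V=\Delta_pv/v^{p-1}$.

On $\mathcal S$ we have
$$|W|\le C\big(|\nabla b|^{p-2}|D^2b|+|\nabla b|^{p-1}+|\nabla b|^p\big).\tag{13}$$
So $V$ is smooth and Fuchsian provided $\nabla b$ is tame and the right side of (13) is bounded.

**Constants.** In Sections 4 and 5, $C_0$ and the constants in $\asymp$ are independent of $h,\delta,L,j$. The constants $C,c$ may depend on $h$ and $\delta$, but not on $L$ or $j$.

## 4. Proof of Theorem 1(a)

Let $(\tau,y)$ be the identity. Take
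$$\gamma_0=0,\qquad\gamma=\beta,\qquad k=\frac{2p}{p-1},\qquad m=k+\frac{p+3}{|p-2|},$$
and fix $\kappa$ as in (8). Choose two smooth nonnegative functions:

- $g$, supported in $(-1,0)$, with $g'=1$ on $I_1=[-\frac34,-\frac12]$;
- $\alpha$ on $(0,\infty)$, with $\alpha(y)=y^k$ for $y\le\frac18$ and $\alpha(y)=0$ for $y\ge\frac14$.

By using pieces of $e^{-1/x}$ at the ends of the supports and at the maxima, we arrange that $g,g',\alpha,\alpha'$ are tame. For $0<\delta\le1$, set
$$b=\delta\,\alpha(|y|)\,g(\rho)\ \text{ on each }\Sigma_j,\qquad b=0\ \text{ on }\{s\le0\}.$$

**The potential.** The layers are locally finite. Locally, $|\nabla b|$ is comparable to $|\alpha'g|+|\alpha g'|$, so $\nabla b$ is tame. For $0<y\le\frac18$,
$$b_\tau=2\delta\kappa h^{-1}y^kg',\qquad b_y=\delta y^{k-1}(kg+2h^{-1}g').$$
Consequently
$$c\delta y^k(g+|g'|)\le|\nabla b|\le C\delta,\qquad|D^2b|\le C\delta y^{k-2}(g+|g'|+|g''|).$$
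We have $k>2$ and $k(p-1)>2$. If $p<2$, tameness also gives $|g''|\le C|g'|^{2-p}$. Thus (13) yields $|W|\le C\delta^{p-1}$ for $|y|\le\frac18$. The same bound holds for $|y|\ge\frac18$, where $b$ is eventually periodic in $t$.

**The staircase.** Put $I_0=[0,1]$ and $a_*=\delta h^{-1}y_j^{k-1}$. On $D_j$,
$$a\le C_0a_*,\qquad a\ge a_*\ \text{ for }\rho\in I_1,\qquad a=0\ \text{ for }\rho\in I_0.$$
Define the insulating interval $I$, the conducting interval $I'$ and the function $\hat a(\tau)$ by
$$(I,I',\hat a)=\begin{cases}(I_0,I_1,0),&p>2,\\(I_1,I_0,a_*),&p<2.\end{cases}$$
In both cases $\phi(\hat a,r)\le C_0\phi(a,r)$ throughout $D_j$, and $\phi(a,r)\le\phi(\hat a,r)$ for $\rho\in I$.

Let $\sigma$ rise from $jh$ to $(j+1)h$ linearly in $\rho\in I$, and be constant on either side of $I$. Then $|\nabla\sigma|\le C_0/y_j$.

**Verification of (9).** Fix $\tau$. For $\rho\in I$ and $\rho'\in I'$,
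$$|z(\rho)|\le|z(\rho')|+C_0hy_j\int_{-1}^1|\nabla z|\,d\rho.$$
Use Jensen's inequality and $\phi(\hat a,\Lambda hr)\le\Lambda h\,\phi(\hat a,r)$, and average over $\rho'$. This gives
$$\int_{-1}^1\phi(a,\Lambda|z||\nabla\sigma|)\,d\rho\le C_0\Lambda h\int_{-1}^1\phi(a,|\nabla z|)\,d\rho+C_0\int_{I'}\phi(\hat a,\Lambda|z|/y_j)\,d\rho.\tag{14}$$
On $I'$, the bound $|z|\le|y|^m$ and the choice of $m$ give the following estimates.

- If $p>2$, put $n=(k-1)(p-2)$. Then
$$\phi(\hat a,\Lambda|z|/y_j)\le Cy_j^{-p}|z|^p\le Cy_j^{n+1}z^2,\qquad\phi(a,|\nabla z|)\ge cy_j^n|\nabla z|^2.$$
- If $p<2$, then
$$\phi(\hat a,\Lambda|z|/y_j)\le Ca_*^{p-2}y_j^{-2}z^2\le Cy_j|z|^p,\qquad\phi(a,|\nabla z|)=|\nabla z|^p.$$

In each case there is a spare factor $y_j\le e^{-L}$. Moreover $d\nu\asymp he^{\gamma\tau}y_j\,d\tau\,d\rho$, and $|\partial_\tau z|\le2|\nabla z|$ at fixed $\rho$. Integrate (14) in $\tau$ and apply (12) along each curve $\rho=\text{const}\in I'$. We obtain
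$$\int_{D_j}\phi(a,\Lambda|z||\nabla\sigma|)\,d\nu\le(C_0\Lambda h+Ce^{-L})\int_{D_j}\phi(a,|\nabla z|)\,d\nu.\tag{15}$$
Choose $h$ small, then $\delta$ as small as desired, and finally $L$ large. Then (9) holds, and Proposition 5 applies. ∎

## 5. Proof of Theorem 1(b)

When $\beta\le0$, the function $v$ must grow along the insulators although its gradient is small there. We achieve this by making the insulators very long.

**Lemma 6.** *Let $0<\lambda<\frac12$. There are a smooth diffeomorphism $\Theta$ of the $(\xi,\rho)$-plane, equal to the identity outside $\{\xi>0,\ |\rho|<\frac12\}$, a function $\ell$ with values in $(0,1]$, and a constant $C_1$ with the following properties. Write $J=\|D\Theta\|$.*

1. *The displacement $\Theta-\mathrm{id}$ and the ratio of the singular values of $D\Theta$ are bounded.*
2. *We have $C_0^{-1}\ell^{-\lambda}\le J\le C_0/\ell$ and $|D^2\Theta|\le C_0J/\ell$. Also $\ell\ge|\rho|$ for $|\rho|\le1$.*
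3. *If $0<|\rho|\le|\rho'|\le1$ and $\xi\ge C_1\log(2/|\rho|)$, then*
$$\ell(\xi,\rho)\le C_0|\rho|,\qquad J(\xi,\rho')\le C_0|\rho/\rho'|^\lambda J(\xi,\rho).$$

*Proof.* Write $Z=\xi+i\rho$.

**One stretching map.** Let $\Gamma:\mathbb R\to\mathbb C$ be a unit-speed serpentine curve centred on the real axis and advancing to the right. It consists of vertical segments of integer length $M$ joined by semicircles of radius $R$. With $N=2M(M+\pi R)$, we have $\Gamma(x+N)=\Gamma(x)+4RM$. Define the entire function
$$\widetilde\Gamma(Z)=\pi^{-1/2}\int_{\mathbb R}\Gamma(x)e^{-(Z-x)^2}dx.$$
For $|\rho|\le1$ we have, with absolute constants,
$$\widetilde\Gamma(Z)=\Gamma(\xi)+O(1),\qquad\widetilde\Gamma'(Z)=\Gamma'(\xi)+O(1/R).$$
Also $|\Gamma(x)-\Gamma(x')|\ge c\min(|x-x'|,R)$ with $c$ absolute.

Fix $R$ large. Two points of this strip with the same image are then at distance $O(1)$. Between them, $\widetilde\Gamma'$ is within $O(1/R)$ of a fixed unit vector. So $\widetilde\Gamma$ is injective on the strip.

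Put $f(Z)=\widetilde\Gamma(NZ)/(4RM)$ for $|\rho|\le1/N$. Then $f(Z+1)=f(Z)+1$, and $|f'|$ is comparable to $N^{1/2}$ as $M\to\infty$. Fix $M$ so large that
$$|\operatorname{Im}f|<\tfrac14,\qquad N^\lambda\le|f'|\le N/2.$$

Modulo $\mathbb Z$, the map $f$ is an orientation-preserving embedding of a closed annulus in the annulus $\{|\rho|<\frac12\}$. It is homotopic to the inclusion, and hence isotopic to it. By the isotopy extension theorem [Hi, Ch. 8], after adding an integer to $f$, it extends to the time-one map of a smooth time-dependent vector field. This field is periodic in $\xi$ and supported in $|\rho|<\frac12$.

Multiply the field by a cutoff equal to $0$ for $\xi\le1$ and to $1$ for $\xi\ge2$. Let $f_0$ be the new time-one map. Then $f_0-\mathrm{id}$, its derivatives, and $Df_0^{-1}$ are bounded. For some $B>0$, we have $f_0=f$ on $\{\xi>B,\ |\rho|<1/N\}$.

**Iteration.** Define
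$$f_n(Z)=nB+N^{-n}f_0(N^n(Z-nB)),\qquad U_n=\{\xi>nB,\ |\rho|<N^{-n}/2\}.$$
The map $f_n$ is the identity outside $U_n$, preserves $U_n$, and moves points by $O(N^{-n})$. On $U_{n+1}$ it is holomorphic, with $N^\lambda\le|f_n'|\le N/2$ and $|f_n''|\le C_0N^n$.

The compositions $\Pi_n=f_0\circ\dots\circ f_{n-1}$, with $\Pi_0=\mathrm{id}$, are eventually constant in $n$ on compact sets, and so are their inverses. Let $\Theta$ be their limit. On the convex set $U_n$, the map $\Pi_n$ is holomorphic and
$$N^{\lambda n}\le|\Pi_n'|\le(N/2)^n,\qquad\Big|\frac{\Pi_n''}{\Pi_n'}\Big|\le C_0\sum_{i<n}N^i(N/2)^{n-1-i}\le C_0N^n.\tag{16}$$
Set $\ell=N^{-n}$ on $U_n\setminus U_{n+1}$, and $\ell=1$ outside $U_0$. On $U_n\setminus U_{n+1}$, the map $\Theta$ agrees with $\Pi_n\circ f_n$ to infinite order. Properties 1 and 2 follow from the chain rule.

For property 3, take $C_1$ so large that $Z\in U_n$ and $\xi\ge C_1\log(2/|\rho|)$ imply $\xi>(n+1)B$. If also $Z\notin U_{n+1}$, then $|\rho|\ge N^{-n-1}/2$. This proves the bound on $\ell$, which is trivial outside $U_0$.

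If $Z'=\xi+i\rho'$ lies outside $U_0$, the bound on $J$ follows from property 2. Otherwise $Z'\in U_{n'}\setminus U_{n'+1}$ with $n'\le n$. The points $f_{n'}\circ\dots\circ f_n(Z)$ and $f_{n'}(Z')$ lie in $U_{n'}$, at distance $O(N^{-n'})$ from each other. By (16), the values of $|\Pi_{n'}'|$ at these points are comparable. Hence
$$J(Z')\le C_0N^{-\lambda(n-n')}J(Z)\le C_0|\rho/\rho'|^\lambda J(Z).\qquad∎$$

**The construction.** Since $p>4$, we can choose $\lambda<\frac12$ with
$$\mu:=\lambda(p-2)>1.$$
Choose $\gamma_0>0$ with $\gamma=\beta+p\gamma_0>0$. Choose $k\ge2$ with $k(\mu-1)\ge p+1$, and put $m=k+2$. Fix $\kappa$ as in (8), with also $\kappa\le1/(2C_1)$.

In the $(\tau,y)$-plane, use on each half-layer the chart
$$G(\tau,y)=(\xi,\rho),\qquad\xi=\frac2{\kappa h}\big(y_j^{-1}-e^2\big).$$
It maps the part $\{y_j\le e^{-2}\}$ onto $[0,\infty)\times[-1,1]$, and
$$DG=\frac2{hy_j}\begin{pmatrix}1&0\\ \kappa y_j&y_j/y\end{pmatrix},\qquad|D^2G|\le Cy_j^{-2}.\tag{17}$$
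Let $K=G^{-1}\circ\Theta\circ G$ on these parts, and let $K$ be the identity elsewhere. The parts are locally finite, so $K$ is a smooth diffeomorphism. It preserves each half-layer and moves points by at most $C_0hy_j$.

Put $\Xi=\Theta\circ K$. On $\mathcal S$ define
$$(\tau,y)=\Xi^{-1},\qquad b=\gamma_0\tau.$$
Let $J_1,\ell_1$ be the values of $J,\ell$ at $K(\tau,y)$. Let $J_2,\ell_2$ be their values at $G(\tau,y)$ on the parts just described, and let them equal $1$ elsewhere.

Both singular values of $D\Xi$ are comparable to $J_1J_2$. Thus $(\tau,y)$ satisfies the assumptions of Section 3, and
$$a\asymp(J_1J_2)^{-1}.$$
In particular $\nabla b$ never vanishes on $\mathcal S$, so it is tame.

**The potential.** On the modified parts, (17) and property 2 give
$$|D^2K|\le\frac{C}{y_j}\Big(J_2^2+\frac{J_2}{\ell_2}+J_2\Big)\le\frac{CJ_2}{y_j\ell_2}.$$
On $\{s\ge0\}$ we have $\tau\ge\kappa^{-1}\log(1/|y|)\ge C_1\log(2/|y|)$. Property 3 therefore gives $\ell_1\le C_0y_j$ on the layers. It follows that, everywhere,
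$$|D^2\Xi|\le C\Big(\frac{J_1J_2^2}{\ell_1}+J_1|D^2K|\Big)\le\frac{CJ_1J_2}{\ell_1\ell_2}.$$
Since $|D^2\Xi^{-1}|\le C(J_1J_2)^{-3}|D^2\Xi|$, we obtain
$$|\nabla b|^{p-2}|D^2b|\le\frac{C(J_1J_2)^{-p}}{\ell_1\ell_2}\le C(\ell_1\ell_2)^{\lambda p-1}\le C.$$
By (13), $V$ is Fuchsian.

**The energy in a layer.** Property 2 gives $|\nabla\log J(\tau,y)|\le C_0/|y|$. Hence $J_1\asymp J(\tau,\pm y_j)$ on each half of $D_j$. The ratio of the singular values of $D(\Xi\circ G^{-1})$ is at most $C_0$. So, for every Lipschitz function $f$,
$$a^{p-2}|\nabla f|^2\,d\nu\asymp\omega_1(\xi)\,\omega_2(\xi,\rho)\,(f_\xi^2+f_\rho^2)\,d\xi\,d\rho,\tag{18}$$
where $\omega_1=e^{\gamma\tau}J(\tau,\pm y_j)^{2-p}$ and $\omega_2=J(\xi,\rho)^{2-p}$. These weights satisfy
$$ce^{\gamma\tau}y_j^{p-2}\le\omega_1\le Ce^{\gamma\tau},\qquad\omega_2=1\ \text{ for }\tfrac12\le\rho\le1.\tag{19}$$

**The staircase.** Put $\rho_0=y_j^k\le\frac14$. Let $\sigma$ rise from $jh$ to $(j+1)h$ linearly in $\rho\in[\rho_0,2\rho_0]$, and be constant on either side. Since $|\partial_\xi\log\rho_0|\le k$,
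$$|\sigma_\xi|+|\sigma_\rho|\le C_0h/\rho_0,\qquad|\nabla\sigma|\le C_0\,a\,y_j^{-k-1}.$$

**Verification of (9).** If $|z|\le|y|^{k+2}$ and $L$ is large, then $\Lambda|z||\nabla\sigma|\le a$ on $D_j$. By (18), the left side of (9) over one half-layer is at most
$$C_0(\Lambda h)^2\int\omega_1\,\rho_0^{-2}\int_{\rho_0}^{2\rho_0}\omega_2z^2\,d\rho\,d\xi.\tag{20}$$
For large $L$ we also have $\xi\ge C_1\log(2/\rho_0)$ on $D_j$. Property 3 then gives
$$\omega_2(\xi,\rho)\le C_0(\rho/\rho')^\mu\,\omega_2(\xi,\rho')\qquad(\rho_0\le\rho\le\rho'\le1).$$
In particular $\omega_2\le C_0\rho^\mu$. Because $\mu>1$, we also get $\omega_2(\rho)\int_\rho^1\omega_2^{-1}\le C_0\rho$. Comparing $z(\rho)$ with its values on $[\frac12,1]$ and using Cauchy–Schwarz, we find for $\rho\in[\rho_0,2\rho_0]$ that
$$\omega_2z^2\le C_0\rho_0\int_0^1\omega_2z_\rho^2\,d\rho+C_0\rho_0^\mu\int_{1/2}^1z^2\,d\rho.$$

Let $\mathcal E=\int_{D_j}a^{p-2}|\nabla z|^2\,d\nu$, which is at most $\int_{D_j}\phi(a,|\nabla z|)\,d\nu$. The first term above contributes at most $C_0(\Lambda h)^2\mathcal E$ to (20).

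For the second term, use $d\xi=2\,d\tau/(hy_j)$ and $\rho_0^{\mu-1}\le y_j^{p+1}$. By (12), (18) and (19), it contributes at most
$$C\int_{1/2}^1\!\int e^{\gamma\tau}y_j^{p}z^2\,d\tau\,d\rho\le Ce^{-L}\int_{1/2}^1\!\int e^{\gamma\tau}y_j^{p-1}z_\tau^2\,d\tau\,d\rho\le Ce^{-L}\mathcal E,$$
where $z_\tau$ is taken at fixed $\rho$.

Thus (15) holds again. Choose $h$ small and then $L$ large, and apply Proposition 5. ∎

## 6. Proof of Theorem 2

Let $u,v$ be global solutions, and suppose that $z=\log(u/v)$ is not constant.

**Step 1: the trap.** By Lemma 4,
$$\min_{t=T}z\le z\le\max_{t=T}z\quad\text{in }\Omega_T.$$
These bounds are monotone in $T$, and their difference is bounded by Harnack's inequality. They therefore converge to the finite numbers $\underline z=\inf z$ and $\overline z=\sup z$. Multiplying $u$ by a constant, we may assume $\underline z<0<\overline z$.

**Step 2: growth of $v$.** Apply (5) with $w=v$ and a cutoff $\eta(t)$ that falls from $1$ to $0$ on $[T,T+1]$. Since $z_+$ is not constant, the left side is bounded below for large $T$. The right side is at most $Ce^{\beta T}\min_{t=T}v^p$. Hence
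$$b\ge|\beta|t/p-C\quad\text{for large }t.$$
The oscillation of $b$ on circles is bounded. So there are a fixed $H>0$, a sequence $t_n\to\infty$ and numbers $b_n$ such that
$$b\le b_n\ \text{ on }t=t_n,\qquad b\ge b_n+3\ \text{ on }t=t_n+H.$$
Let $\mathcal A_n=\{t_n<t<t_n+H\}$. All constants below are independent of $n$.

**Step 3: a logarithmic estimate.** Put
$$\delta_n=\min_{t=t_n}z-\underline z+\frac1n,\qquad f_n=\log(z-\underline z+\delta_n).$$
Then $\delta_n\to0$. Choose $\chi_0\in C_c^\infty(0,3)$ equal to $1$ on $[1,2]$. Set $\chi=\chi_0(b-b_n)$ on $\mathcal A_n$ and $\chi=0$ elsewhere, so that $|\nabla\chi|\le Ca$.

Use $\psi=\chi^2e^{-f_n}$ in (6). The right side is nonnegative, and the density of $\nu$ varies by a bounded factor on $\mathcal A_n$. With $\omega=(a+|\nabla z|)^{p-2}$, (3) and Cauchy–Schwarz give
$$\int_{\mathcal A_n}\chi^2\omega|\nabla f_n|^2\le C\int_{\mathcal A_n}\omega a^2\le C\int_{\mathcal A_n}(a+|\nabla z|)^p\le C.$$
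These integrals are with respect to area on the cylinder, over $\{\nabla z\neq0\}$.

Since $p\le4$, we have $a^2\le\omega\,(a+|\nabla z|)^{4-p}\le C\omega$. Another use of Cauchy–Schwarz gives
$$\int_{\mathcal A_n\cap\{1<b-b_n<2\}}|\nabla b|\,(1+|\nabla f_n|)\le C.$$
By the coarea formula, there is $c_n\in(1,2)$ such that the compact level set $E_n=\mathcal A_n\cap\{b=b_n+c_n\}$ satisfies
$$\int_{E_n}(1+|\nabla f_n|)\,d\mathcal H^1\le C.\tag{21}$$

**Step 4: comparison on a level curve.** The set $E_n$ separates the two boundary circles of $\mathcal A_n$. If a compact planar set separates two points, then so does one of its components [N, Ch. V]. Let $\mathcal K_n$ be a separating component of $E_n$.

A continuum of finite length is connected by simple rectifiable arcs. Thus (21) gives $\operatorname{osc}_{\mathcal K_n}f_n\le C$.

On the other hand, apply Lemma 4 in the component of $X_\zeta\setminus\mathcal K_n$ that contains $\Omega_{t_n}$. It gives
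$$\min_{\mathcal K_n}z\le\min_{t=t_n}z,\qquad\max_{\mathcal K_n}z\ge\max_{t=t_n}z.$$
Consequently
$$\operatorname{osc}_{\mathcal K_n}f_n\ge\log\frac{\max_{t=t_n}z-\underline z}{2\delta_n}\longrightarrow\infty,$$
a contradiction. ∎

## 7. Proof of Corollary 3

Parts 1 and 2 follow from Theorems 1 and 2 and the case $p=2$ in [P].

Under the assumptions of part 3, Theorem 1 applies for at least one $\zeta$: use (a) if $p\ne d$, and (b) if $p=d\ge5$. Take $r_n\to\zeta$ and consider
$$\frac{u(r_nx)}{v(r_ne_1)},\qquad\frac{v(r_nx)}{v(r_ne_1)},\qquad r_n^pV(r_nx).$$
Along a subsequence, the first two converge in $C^1_{\rm loc}(\mathbb R^d\setminus\{0\})$ and the third converges weakly-$*$ in $L^\infty_{\rm loc}$. The limits $\tilde u,\tilde v$ are positive solutions of the same equation with a Fuchsian potential.

By (2), $\tilde u/\tilde v$ has minimum $1$ and maximum $e^\varepsilon$ on every sphere centred at the origin. It therefore has no limit at $0$ or at $\infty$. This proves part 3.

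These solutions satisfy $\tilde v\le\tilde u$, and in every annulus centred at the origin they touch without coinciding. Such a pair exists for $d=2$ and every $p\neq2$. Adding dummy variables and restricting to a suitable smooth bounded domain proves part 4. ∎
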